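\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1\end{smallmatrix}\right]}
\newcommand{\mat}[1]{\begin{bmatrix} #1\end{bmatrix}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\tx}{\widetilde{\mathbf x}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\Red}{{\boldsymbol{\mathcal R}}_\Sigma}
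\newcommand{\AP}{{\bf AIP}_{\cH(K_S)}}
\newcommand{\half}{\frac12}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cRan}{\overline{\operatorname{Ran}}\,}

\begin{document}

\title[Abstract interpolation in de Branges-Rovnyak spaces]
{Abstract interpolation in de Branges-Rovnyak spaces:\\
a short proof of the parametrization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and ter Horst parametrized the solutions of an abstract
norm constrained interpolation problem in a vector-valued de Branges-Rovnyak
space $\cH(K_S)$ by a ball in a second such space $\cH(K_\cE)$, where $S$ is a
Redheffer transform of $\cE$. We give a short, self-contained proof of their
theorem in its full generality. The two multipliers in the parametrization are
read off from a polar decomposition, without reference to $\cE$, and the
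Redheffer relation becomes a linear equation for $\cE$. The argument also shows
that $\cE$ is always unique and that the parametrization is always one-to-one,
which had been proved under an additional hypothesis on the data.
\end{abstract}

\maketitle

\section{Introduction}

Interpolation conditions in a de Branges-Rovnyak space single out a translate of
a closed subspace, and the main task is to identify that subspace. Ball,
Bolotnikov and ter Horst \cite{bbt} showed, for a class of conditions that covers
both operator-argument and boundary interpolation, that it is the image of another
de Branges-Rovnyak space under an explicit multiplier. The purpose of this note is
to give a simpler proof of their result.

We begin with the setting. For Hilbert spaces $\cU$ and $\cY$, let $\cL(\cU,\cY)$
be the bounded operators from $\cU$ to $\cY$, and let $\cS(\cU,\cY)$ be the
{\em Schur class} of analytic contraction-valued functions from the unit disk $\D$
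into $\cL(\cU,\cY)$. The {\em de Branges-Rovnyak space} $\cH(K_S)$ of
$S\in\cS(\cU,\cY)$ is the Hilbert space of analytic $\cY$-valued functions with
reproducing kernel
$$
K_S(z,\zeta)=\frac{I-S(z)S(\zeta)^*}{1-z\bar\zeta}.
$$
A data set $\{S,T,E,N,\bx\}$ consists of $S\in\cS(\cU,\cY)$, operators
$T\in\cL(\cX,\cX)$, $E\in\cL(\cX,\cY)$, $N\in\cL(\cX,\cU)$, and a vector $\bx$ in
the Hilbert space $\cX$. We put
$$
F^S(z)=(E-S(z)N)(I-zT)^{-1}.
$$

\begin{defn}[\cite{bbt}]
The data set is {\em admissible} if the following hold.
\begin{enumerate}
\item For each $x\in\cX$, the functions $E(I-zT)^{-1}x$ and $N(I-zT)^{-1}x$ extend
analytically from a neighborhood of $0$ to $\D$; hence so does $F^S(z)x$.
\item The operator $M_{F^S}\colon x\mapsto F^Sx$ maps $\cX$ into $\cH(K_S)$.
(It is then bounded, by the closed graph theorem.)
\item The operator $P:=M_{F^S}^*M_{F^S}$ satisfies
\begin{equation}\label{stein}
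P-T^*PT=E^*E-N^*N.
\end{equation}
\end{enumerate}
\end{defn}

An admissible data set is fixed from now on. The problem $\AP$ reads:

\medskip
{\em Find all $f\in\cH(K_S)$ with $M_{F^S}^*f=\bx$ and $\|f\|_{\cH(K_S)}\le1$.}
\medskip

The main theorem of \cite{bbt} (Theorem 5.1 there, and Theorem \ref{T:main} below)
presents the solutions as $f=\Gamma\tx+Gh$, with $h$ in a ball of $\cH(K_\cE)$.
Here $\cE$ is a Schur-class function whose Redheffer transform is $S$, and $\Gamma$
and $G$ are given by linear fractional formulas in $\cE$. The operator $P$ may have
a kernel and need not have closed range. The scalar operator-argument problem with
invertible $P$ was treated in \cite{bbt0}. A survey is \cite{bb}, and multivariable
versions are in \cite{bbt22}.

The proof in \cite{bbt} first encodes the problem in a positive $3\times3$ block
kernel, using Douglas' lemma and an operator matrix completion theorem. It obtains
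$\cE$ from the theorem of Katsnelson, Kheifets and Yuditskii \cite{kky}. It then
relates $\Gamma$ and $G$ to $K_S$ and $F^S$ by two transfer function computations,
and ends with a Schur complement of the block kernel.

We work in the opposite order and bring in $\cE$ last. The function $\Gamma$ is
defined as the isometric factor in the polar decomposition of $M_{F^S}$. The function
$G$ and a companion $H$ are restrictions of the rows $\mat{z\Gamma&I}$ and
$\mat{\Gamma&S}$ to two defect spaces. These definitions amount to the identity
$$
\mat{z\Gamma&I&H}\bU=\mat{\Gamma&S&G},
$$
where $\bU$ is a constant unitary operator. Multiplying the identity by its adjoint
gives the reproducing kernel of $\Ker M_{F^S}^*$, and reading it column by column
turns the Redheffer relation into $G\cE=H$. The theorem follows from these two
observations. The block kernel, the completion theorem and the Schur complements
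disappear, and no result of \cite{bbt} or \cite{kky} is used, not even for the
existence of $\cE$.

Several ingredients are borrowed. The operator $\bU$ and its Redheffer transform come
from Arov and Grossman \cite{ag} and from \cite{kky}. The displayed identity is a
state space form of the relation $\mat{I&G\cE}\Sigma=\mat{S&G}$ in the proof of
\cite[Proposition 4.2]{bbt}. The orthogonal splitting of the solutions is in
\cite[Theorem 3.4]{bbt} for invertible $P$, and in an abstract setting in \cite{bbt22}.
Writing the kernel of the homogeneous problem as a difference and then applying
Leech's theorem \cite{leech} is the familiar method for invertible $P$, where a
$J$-contractive function does the work that $\bU$ does here; see \cite{bb}. We solve
$G\cE=H$ by the ``lurking isometry'' proof of Leech's theorem (cf.\ \cite{bt}), which
is included.

Section \ref{S:facts} records two standard facts. Section \ref{S:orth} reduces the
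problem to the homogeneous one, and Section \ref{S:red} treats the Redheffer
transform. The theorem is proved in Section \ref{S:main}, where we also remove the
hypothesis on $T$ from the injectivity result \cite[Theorem 5.2]{bbt}.

As for notation, each adjoint is taken in the inner products of the spaces concerned,
so our $M_{F^S}^*$ is the $M_{F^S}^{[*]}$ of \cite{bbt}. We write $\bx\bx^*$ for the
operator $x\mapsto\langle x,\bx\rangle\bx$, and $M_\Phi$ for multiplication by $\Phi$.
The variable $z$ is often suppressed. If $L(z)$ is evaluation at $z$ on a space with
reproducing kernel $K$, then $K(z,\zeta)=L(z)L(\zeta)^*$.

\section{Two facts about contractions}\label{S:facts}

\begin{lem}\label{L:lurk}
Let $\Phi_j\colon\D\to\cL(\cK_j,\cY)$, $j=1,2$, satisfy
$\Phi_1(z)\Phi_1(\zeta)^*=\Phi_2(z)\Phi_2(\zeta)^*$ for all $z,\zeta\in\D$. Then
$\Phi_1(z)\equiv\Phi_2(z)W$ for a contraction $W\colon\cK_1\to\cK_2$, which is a
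coisometry if $\bigcap_z\Ker\Phi_2(z)=\{0\}$.
\end{lem}

\begin{proof}
The map $\Phi_2(\zeta)^*y\mapsto\Phi_1(\zeta)^*y$ preserves inner products. Let $W^*$
be its isometric extension to the closed span of the vectors $\Phi_2(\zeta)^*y$, and
let $W^*=0$ on the orthogonal complement, which is $\bigcap_z\Ker\Phi_2(z)$.
\end{proof}

\begin{lem}\label{L:transfer}
If $\sbm{a&b\\c&d}\colon\cK\oplus\cU\to\cK\oplus\cY$ is a contraction, then
$\theta(z)=d+zc(I-za)^{-1}b$ belongs to $\cS(\cU,\cY)$.
\end{lem}

\begin{proof}
With $k=(I-za)^{-1}bu$, the contraction sends $zk\oplus u$ to $k\oplus\theta(z)u$.
Since $\|zk\|\le\|k\|$, we get $\|\theta(z)u\|\le\|u\|$.
\end{proof}

\section{The problem $\AP$ as an orthogonal decomposition}\label{S:orth}

Put $\cX_0=\cRan P^\half$ and $\cM=\Ker M_{F^S}^*$. Since
$\|F^Sx\|_{\cH(K_S)}=\|P^\half x\|$, the map $P^\half x\mapsto F^Sx$ extends to an
isometry of $\cX_0$ onto $\cRan M_{F^S}=\cM^\perp$. Following it by evaluation at $z$
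defines an analytic function $\Gamma\colon\D\to\cL(\cX_0,\cY)$. The isometry is then
$M_\Gamma$, and
\begin{equation}\label{polar}
\Gamma(z)P^\half=F^S(z),\qquad \cH(K_S)=\Gamma\cX_0\oplus\cM.
\end{equation}
We have $M_\Gamma^*K_S(\cdot,\zeta)y=\Gamma(\zeta)^*y$, and $I-M_\Gamma M_\Gamma^*$ is
the orthogonal projection onto $\cM$. So the reproducing kernel of $\cM$ is
\begin{equation}\label{KM}
K_\cM(z,\zeta)=K_S(z,\zeta)-\Gamma(z)\Gamma(\zeta)^*.
\end{equation}

\begin{lem}\label{L:split}
The problem $\AP$ is solvable if and only if $P\ge\bx\bx^*$. In that case
$\bx=P^\half\tx$ for a unique $\tx\in\cX_0$, and the solutions are the functions
$$
f=\Gamma\tx+g\quad\text{with}\quad g\in\cM,\quad \|g\|^2\le1-\|\tx\|^2.
$$
\end{lem}

\begin{proof}
Write $f\in\cH(K_S)$ as $\Gamma x_0+g$ according to \eqref{polar}. Then
$\|f\|^2=\|x_0\|^2+\|g\|^2$. Also $\langle f,F^Sx\rangle=\langle x_0,P^\half x\rangle$
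for all $x\in\cX$, so $M_{F^S}^*f=P^\half x_0$; and $P^\half$ is injective on $\cX_0$.
Finally, $P\ge\bx\bx^*$ means that $|\langle x,\bx\rangle|\le\|P^\half x\|$ for all
$x$. By the Riesz representation theorem, this holds exactly when $\bx=P^\half\tx$
with $\tx\in\cX_0$ and $\|\tx\|\le1$.
\end{proof}

\section{The Redheffer transform as a linear equation}\label{S:red}

We recall the objects that enter the statement of the theorem. By \eqref{stein},
$$
V\colon\mat{P^\half x\\Nx}\mapsto\mat{P^\half Tx\\Ex}\qquad(x\in\cX)
$$
extends to a unitary map between the closures $\cD_V\subset\cX_0\oplus\cU$ and
$\cR_V\subset\cX_0\oplus\cY$ of its domain and range. Let $\Delta$ and $\Delta_*$ be
the orthogonal complements of $\cD_V$ and $\cR_V$ in these spaces. The rule
\begin{equation}\label{U}
\bU\colon(v+\delta)\oplus\delta_*\mapsto(Vv+\delta_*)\oplus\delta
\qquad(v\in\cD_V,\ \delta\in\Delta,\ \delta_*\in\Delta_*)
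\end{equation}
defines a unitary operator
$$
\bU=\mat{A&B_1&B_2\\C_1&D_{11}&D_{12}\\C_2&D_{21}&0}\colon
\mat{\cX_0\\\cU\\\Delta_*}\to\mat{\cX_0\\\cY\\\Delta}.
$$
(In \cite{bbt} the last summands are unitary copies of $\Delta_*$ and $\Delta$; we
identify the copies with the originals.) With $D_{22}=0$, put
$$
\Sigma_{ij}(z)=D_{ij}+zC_i(I-zA)^{-1}B_j\qquad(i,j=1,2).
$$
Then $\Sigma=[\Sigma_{ij}]$ is in the Schur class by Lemma \ref{L:transfer}, and
$\|\Sigma_{22}(z)\|\le|z|$ by the Schwarz lemma. For $\cE\in\cS(\Delta,\Delta_*)$ we
may therefore define
\begin{equation}\label{GGa}
G_\cE=\Sigma_{12}(I-\cE\Sigma_{22})^{-1},\qquad
\Gamma_\cE=(C_1+G_\cE\cE C_2)(I-zA)^{-1},
\end{equation}
and the {\em Redheffer transform} $\Red[\cE]=\Sigma_{11}+G_\cE\cE\Sigma_{21}$.

Alongside these we introduce two functions that involve no parameter:
\begin{equation}\label{GH}
G(z)=\mat{z\Gamma(z)&I_\cY}\big|_{\Delta_*},\qquad
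H(z)=\mat{\Gamma(z)&S(z)}\big|_{\Delta}.
\end{equation}

\begin{lem}\label{L:row}
The triple $(\Gamma,G,H)$ is the only triple $(\Gamma',G',H')$ of analytic
operator-valued functions on $\D$ satisfying
\begin{equation}\label{row}
\mat{z\Gamma'&I_\cY&H'}\bU=\mat{\Gamma'&S&G'}.
\end{equation}
Moreover,
\begin{equation}\label{diff}
(1-z\bar\zeta)K_\cM(z,\zeta)=G(z)G(\zeta)^*-H(z)H(\zeta)^*.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{U}, the restrictions of \eqref{row} to the three summands $\cD_V$,
$\Delta_*$ and $\Delta$ of the domain of $\bU$ say, respectively,
$$
z\Gamma'P^\half T+E=\Gamma'P^\half+SN,\qquad
G'=\mat{z\Gamma'&I}\big|_{\Delta_*},\qquad H'=\mat{\Gamma'&S}\big|_\Delta.
$$
The first relation is equivalent to $\Gamma'P^\half=F^S$ (near $0$, and so on $\D$ by
analyticity), that is, to $\Gamma'=\Gamma$. The other two then reduce to \eqref{GH}.

Now multiply \eqref{row} at $z$ by the adjoint of \eqref{row} at $\zeta$. As
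$\bU\bU^*=I$,
$$
z\bar\zeta\,\Gamma(z)\Gamma(\zeta)^*+I+H(z)H(\zeta)^*
=\Gamma(z)\Gamma(\zeta)^*+S(z)S(\zeta)^*+G(z)G(\zeta)^*.
$$
In view of \eqref{KM}, this is \eqref{diff}.
\end{proof}

\begin{prop}\label{P:linear}
A function $\cE\in\cS(\Delta,\Delta_*)$ satisfies $S=\Red[\cE]$ if and only if
$G\cE=H$. In that case $G_\cE=G$ and $\Gamma_\cE=\Gamma$.
\end{prop}

\begin{proof}
Solve the first column of \eqref{row}, which is $z\Gamma'A+C_1+H'C_2=\Gamma'$, for
$\Gamma'$, and insert the result into the other two columns. This shows that
\eqref{row} is equivalent to
\begin{equation}\label{cols}
\Gamma'=(C_1+H'C_2)(I-zA)^{-1},\quad S=\Sigma_{11}+H'\Sigma_{21},\quad
G'=\Sigma_{12}+H'\Sigma_{22}.
\end{equation}
If $S=\Red[\cE]$, then $(\Gamma_\cE,G_\cE,G_\cE\cE)$ satisfies \eqref{cols}, so it
equals $(\Gamma,G,H)$ by Lemma \ref{L:row}. Conversely, let $G\cE=H$ and apply
\eqref{cols} to $(\Gamma,G,H)$. The third relation gives $G=G_\cE$, and the second
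then gives $S=\Red[\cE]$.
\end{proof}

\begin{prop}\label{P:exist}
The equation $G\cE=H$ has a solution $\cE\in\cS(\Delta,\Delta_*)$.
\end{prop}

\begin{proof}
Let $L(z)\colon\cM\to\cY$ be evaluation at $z$. By \eqref{diff}, Lemma \ref{L:lurk}
applies to $\Phi_1=\mat{L&H}$ and $\Phi_2=\mat{zL&G}$. It provides a contraction
$\sbm{a&b\\c&d}\colon\cM\oplus\Delta\to\cM\oplus\Delta_*$ with
$$
L=zLa+Gc,\qquad H=zLb+Gd.
$$
Hence $L=Gc(I-za)^{-1}$ and $H=G\cE$, where $\cE=d+zc(I-za)^{-1}b$. This function is
in the Schur class by Lemma \ref{L:transfer}.
\end{proof}

\section{The solution set of the problem $\AP$}\label{S:main}

We can now prove \cite[Theorem 5.1]{bbt}. The bound on $h$ in part (1) is in the norm
of $\cH(K_\cE)$, as in the proof given there; the subscript $\cH(K_S)$ in the printed
statement is a misprint.

\begin{thm}\label{T:main}
Let $\{S,T,E,N,\bx\}$ be admissible with $P\ge\bx\bx^*$, and let $\tx$ be the unique
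vector in $\cX_0$ with $P^\half\tx=\bx$. There exists $\cE\in\cS(\Delta,\Delta_*)$
with $S=\Red[\cE]$. For any such $\cE$, with $G_\cE$ and $\Gamma_\cE$ as in
\eqref{GGa}, the following hold.
\begin{enumerate}
\item The solutions of the problem $\AP$ are exactly the functions
\begin{equation}\label{sols}
f=\Gamma_\cE\tx+G_\cE h,\qquad h\in\cH(K_\cE),\quad
\|h\|_{\cH(K_\cE)}\le\sqrt{1-\|\tx\|^2}.
\end{equation}
\item If $Q$ is the orthogonal projection of $\cH(K_\cE)$ onto
$\cH(K_\cE)\ominus\Ker M_{G_\cE}$, then
$$
\|f\|_{\cH(K_S)}^2=\|\Gamma_\cE\tx\|_{\cH(K_S)}^2+\|G_\cE h\|_{\cH(K_S)}^2
=\|\tx\|^2+\|Qh\|_{\cH(K_\cE)}^2.
$$
In particular, $\Gamma_\cE\tx$ is the only solution of least norm.
\item The solution is unique if and only if $\|\tx\|=1$ or $\cRan M_{F^S}=\cH(K_S)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{P:linear} and \ref{P:exist}, such an $\cE$ exists, and every such
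$\cE$ satisfies $\Gamma_\cE=\Gamma$, $G_\cE=G$ and $H=G\cE$. Thus \eqref{diff} becomes
$$
K_\cM(z,\zeta)=G(z)K_\cE(z,\zeta)G(\zeta)^*.
$$
Let $L(z)$ and $L_\cE(z)$ be the evaluations on $\cM$ and $\cH(K_\cE)$. Lemma
\ref{L:lurk}, with $\Phi_1=GL_\cE$ and $\Phi_2=L$, yields a coisometry
$W\colon\cH(K_\cE)\to\cM$ with $(Wh)(z)=G(z)h(z)$. In other words,
\begin{equation}\label{coiso}
M_G\ \text{is a coisometry of $\cH(K_\cE)$ onto $\cM$.}
\end{equation}
A coisometry maps each closed ball about $0$ onto the closed ball of the same radius,
so (1) follows from Lemma \ref{L:split}. Part (2) holds because
$\Gamma\tx\perp\cM$, $M_\Gamma$ is an isometry, and $\|Gh\|=\|Qh\|$ by \eqref{coiso}.
For (3), the ball in Lemma \ref{L:split} is a single point if and only if its radius
is zero or $\cM=\{0\}$.
\end{proof}

\subsection{Injectivity of the parametrization}

The next result is proved in \cite[Theorem 5.2]{bbt} under the assumption
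\begin{equation}\label{cond}
\Ker T^*\cap\bigcap_{k\ge1}\Ran (T^*)^k=\{0\},
\end{equation}
which reappears in \cite[Section 2]{bbt22}. The formula \eqref{GH} for $G$ shows that
it is not needed. A related fact in the two-component setting of \cite{kky} is due to
Kheifets: the Parseval equality holds precisely when the associated minimal unitary
extension of $V$ is simple \cite[Section 5.1]{kh}.

\begin{thm}\label{T:inj}
For every admissible data set there is exactly one $\cE\in\cS(\Delta,\Delta_*)$ with
$S=\Red[\cE]$, and $M_G\colon\cH(K_\cE)\to\cM$ is unitary. Consequently the map
$h\mapsto f$ in \eqref{sols} is one-to-one, and
$\|f\|_{\cH(K_S)}^2=\|\tx\|^2+\|h\|_{\cH(K_\cE)}^2$.
\end{thm}

\begin{proof}
Let $R$ be the backward shift, $(Rh)(z)=(h(z)-h(0))/z$. We first show that an
analytic function $h\colon\D\to\Delta_*$ vanishes identically if
\begin{equation}\label{claim}
Gh=0\quad\text{and}\quad GR^nh\in\cM\quad\text{for all }n\ge1.
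\end{equation}
Write $h(0)=x_0\oplus y\in\cX_0\oplus\cY$. By \eqref{GH},
$$
0=Gh=y+z(\Gamma x_0+GRh).
$$
Hence $y=0$ and $\Gamma x_0+GRh=0$. The last two summands are orthogonal and
$M_\Gamma$ is an isometry, so $x_0=0$ and $GRh=0$. Thus $h(0)=0$, and $Rh$ again
satisfies \eqref{claim}. By induction, all Taylor coefficients of $h$ vanish.

Now let $S=\Red[\cE]$. It is classical \cite{dbr} that $Rh$ and $R(\cE\delta)$ lie in
$\cH(K_\cE)$ for $h\in\cH(K_\cE)$ and $\delta\in\Delta$. (Indeed, Lemma \ref{L:lurk}
with $\Phi_1=\mat{L_\cE&\cE}$ and $\Phi_2=\mat{zL_\cE&I}$ gives
$h+\cE\delta=zh_1+\delta_*$ with $h_1\in\cH(K_\cE)$ and $\delta_*\in\Delta_*$.)
By \eqref{coiso}, whose proof does not involve $\bx$, the functions $GR^nh$ and
$GR^n(\cE\delta)$ therefore lie in $\cM$ for all $n\ge1$.

It follows that every $h\in\Ker M_G$ satisfies \eqref{claim}, so the coisometry $M_G$
is injective, hence unitary. If also $S=\Red[\cE']$, then $G\cE=H=G\cE'$, and the
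preceding paragraph applies to $\cE'$ with the same $G$. So $h=(\cE-\cE')\delta$
satisfies \eqref{claim} for each $\delta\in\Delta$, and $\cE=\cE'$.
\end{proof}

\begin{rem}
Theorem \ref{T:inj} concerns the given function $S$, for which
$M_{F^S}^*M_{F^S}$ equals $P$. It does not assert that $\Red$ is injective on the
whole Schur class, or that multiplication by $\Sigma_{12}$ is injective on all
analytic functions. Those are the properties derived from \eqref{cond} in
\cite[Section 4.1]{bbt}, and neither is needed for the problem $\AP$.
\end{rem}

\end{document}
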